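\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\pa{\partial}
\newcommand\ka{\kappa}
\newcommand\ep{\epsilon}
\newcommand\Id{\operatorname{Id}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Integral Equations for a Junction of Open Wave-Guides:\\
An Elementary Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In~\cite{EpI} Epstein reduced the scattering problem for two open wave-guides,
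joined along a line, to a system of integral equations on that line. Epstein and
Mazzeo~\cite{EpMa} proved that this system is uniquely solvable in weighted
spaces of continuous functions. Their proof uses the Fredholm theory
of~\cite{EpI}, the asymptotic expansions of~\cite{EpII}, and Vasy's uniqueness
theorem for 3-body Schr\"odinger operators. We give a short proof that uses none
of these. After one unknown is eliminated, the system factors as a product of two
coercive operators, and the estimates that are needed all come from the Green's
function of an ordinary differential equation. The proof applies to all bounded,
real, compactly supported transverse potentials, with no assumption about
thresholds.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}
An open wave-guide is a dielectric channel without walls. When two different
channels are joined end to end, an incident wave is partly reflected, partly
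transmitted, and partly radiated into the surrounding medium. In the scalar,
time harmonic model of such a junction the field satisfies
\begin{equation}\label{model}
(\Delta+q+k^2)u=0\text{ in }\bbR^2,\qquad
q(x_1,x_2)=\begin{cases}q_l(x_2)&\text{for }x_1<0,\\ q_r(x_2)&\text{for }x_1>0.\end{cases}
\end{equation}
Here $k>0$ is the wave number of the surrounding medium. The potentials
$q_l,q_r,$ which describe the two channels, are real valued, bounded, measurable,
and supported in an interval $[-d,d].$

In~\cite{EpI} the scattered field in each half plane is written as a layer
potential over the line $\{x_1=0\},$ using the outgoing fundamental solution of
the corresponding bi-infinite wave-guide. Matching the two fields gives a system
\begin{equation}\label{system}
\begin{pmatrix}\Id&D\\ C&\Id\end{pmatrix}
\begin{pmatrix}\sigma\\ \tau\end{pmatrix}=\begin{pmatrix}g\\ h\end{pmatrix}
\end{equation}
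for the densities. Its solvability underlies the numerical methods
of~\cite{GoEp,EGHQR}. The main theorem proved in~\cite{EpMa}, Theorem 3 there,
states that for $0<\gamma<\frac12,$ and continuous data with
$g=O(|x_2|^{-\gamma}),$ $h=O(|x_2|^{-\gamma-\frac12}),$ there is exactly one
solution $(\sigma,\tau)$ in the same class. The potentials are assumed there to
be smooth, and the equations $v''+q_{l,r}v=0$ to have no non-zero bounded
solutions.

That proof has three stages. The system is shown in~\cite{EpI} to be Fredholm of
index zero. In~\cite{EpII} a null vector, and the fields that it generates, are
shown to have complete asymptotic expansions. In~\cite{EpMa} these expansions are
used to check a microlocal radiation condition, so that Vasy's uniqueness
theorem~\cite{Vasy} can be applied, first to the junction and then to its mirror
image. The microlocal approach has recently been extended to acoustic and
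electromagnetic networks in~\cite{EMQV}.

An earlier line of work treats junctions by diagonalizing the transverse
operators. Bonnet-Ben Dhia and Tillequin~\cite{BoTi} give a variational
formulation for the trace of the field on an unbounded interface, and
Bonnet-Ben Dhia, Goursaud and Hazard~\cite{BGH} prove existence and uniqueness
for the junction under a modal radiation condition. These results are set in
energy spaces defined by generalized Fourier transforms; they do not address the
system~\eqref{system}, or data in the classes above.

The goal of this paper is a direct proof of the theorem of Epstein and Mazzeo,
including the Fredholm property, which stays on the line $\{x_1=0\}.$ Add an
absorption $\ep>0,$ and let $B_{l,r}=(\pa_{x_2}^2+q_{l,r}+k^2+i\ep)^{\frac12}.$
The corresponding operators $C_\ep,D_\ep$ satisfy
\begin{equation}\label{factor}
\Id-C_\ep D_\ep=\tfrac14(B_l+B_r)(B_l^{-1}+B_r^{-1}).
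\end{equation}
The spectra of $B_l$ and $B_r$ lie in the first quadrant, so both factors are
coercive. This gives an a priori estimate with an absolute constant, which takes
the place of the radiation condition. To let $\ep\to0^+,$ we write $C_\ep$ and
$D_\ep$ as integrals of one-dimensional resolvents. The same formul{\ae} show
that $CD$ is compact. Beyond this we need only the spectral theorem and the
Fredholm alternative.

Several ingredients are borrowed. The coercivity of a sum of two square roots
like $B_l+B_r$ is the idea behind the variational approach of~\cite{BoTi,BGH}.
The product in~\eqref{factor} has the form of the Neumann--Neumann operator in
domain decomposition, see~\cite{ToWi}. The integral formula for the square root
is Balakrishnan's~\cite{Bal}. The fact that a product of two outgoing waves still
oscillates, which is the source of compactness, is also exploited
in~\cite{EpII}. What we add is the factorization of~\eqref{system}, the resulting
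estimate, and a simple passage from it to the weighted spaces. Theorems 1 and 2
of~\cite{EpMa}, which concern general networks and are quoted there
from~\cite{Vasy}, are neither used nor reproved here.

Section~\ref{sec2} reviews the Green's function on the line, and
Section~\ref{sec3} introduces the square roots. In Section~\ref{sec4} we derive
formul{\ae} for $C$ and $D,$ prove the theorem, and show that the solution is the
limit of the solutions with absorption. An appendix checks that our operators
agree with those defined in~\cite{EpI,EpMa}.

\medskip
\centerline{\bf Notational Conventions}
\begin{enumerate}
\item The index $a$ stands for $l$ or $r.$ The letters $x,y,z$ denote values of
  the transverse variable $x_2.$
\item We set $\omega=e^{i\pi/4}$ and $t_*=\min\{t,1\}.$ Square roots are
  principal values.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product
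  of $L^2(\bbR);$ the latter is linear in its first argument.
\item $M$ and $c$ denote positive constants that depend only on $k,d,q_l,q_r$ and
  the exponents of the weights. They never depend on $t$ or $\ep.$
\end{enumerate}

\section{Scattering on the Line}\label{sec2}
The material in this section is classical, see~\cite{DeTr}; we include the short
proofs. The operator $A_a=\pa_x^2+q_a+k^2$ is self adjoint on $H^2(\bbR).$ For
$t>0$ let
\[
R_a(t)=(A_a+it)^{-1},\quad\text{so that }\|R_a(t)\|\leq t^{-1}.
\]
For $t\geq0$ set $\ka(t)=\sqrt{k^2+it}$ and $\mu(t)=\Im\ka(t).$ The function
$\mu$ is increasing and $2\mu\Re\ka=t,$ and we have
\begin{equation}\label{kappa}
\Re\ka(t)\geq k,\qquad|\ka(t)|\geq c(1+t)^{\frac12},\qquad
\mu(t)\geq c\,t(1+t)^{-\frac12}.
\end{equation}
All of our kernels are estimated by the function
\[
G(t,x)=(1+t)^{-\frac12}e^{-\mu(t)|x|},
\]
which is decreasing in $t.$

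\begin{lemma}\label{lem1}
The kernel $R_a(t;x,y)$ of $R_a(t)$ is symmetric in $x,y$ and extends
continuously to $t\geq0.$ It satisfies
\begin{equation}\label{Rbound}
|R_a(t+\ep;x,y)|\leq MG(t,x-y)\quad\text{for all }t,\ep\geq0,
\end{equation}
and, if $|z|\leq d$ and $\pm y\geq d,$ then
\begin{equation}\label{Rout}
R_a(t;y,z)=e^{i\ka(t)(|y|-d)}R_a(t;\pm d,z).
\end{equation}
\end{lemma}
\begin{proof}
For $t\geq0$ let $f_\pm=e^{\pm i\ka x}m_\pm$ be the solutions of
$f''+(q_a+\ka^2)f=0$ with $m_\pm(x)=1$ for $\pm x\geq d.$ The function $m_+$
solves the Volterra equation
\[
m_+(x)=1-\int_x^\infty\frac{e^{2i\ka(y-x)}-1}{2i\ka}\,q_a(y)m_+(y)\,dy.
\]
The fraction has modulus at most $1/k.$ Iteration therefore shows that $m_+$ is
continuous in $(t,x)$ and bounded by $\exp(\|q_a\|_{L^1}/k).$ The same is true of
$m_-.$ Evaluating the Wronskian $W=f_-f_+'-f_-'f_+$ at $x=-d$ gives
\[
W(t)=2i\ka m_+(-d)+m_+'(-d)=2i\ka+\int_{-d}^dq_am_+\,dy.
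\]
Hence $W/\ka$ is continuous on $[0,\infty)$ and tends to $2i$ as $t\to\infty.$

If $W(t)=0,$ then $f=f_+$ is a multiple of $f_-,$ so $f'(\pm d)=\pm i\ka f(\pm d)$
and
\[
0<\Re\ka\,\big(|f(d)|^2+|f(-d)|^2\big)=\Big[\Im(\bar ff')\Big]_{-d}^d
=-t\int_{-d}^d|f|^2\,dx\leq0,
\]
which is impossible. Thus $|W(t)|\geq c|\ka(t)|$ for all $t\geq0.$ All of the
assertions now follow from the usual formula for the Green's function,
\[
R_a(t;x,y)=\frac{e^{i\ka|x-y|}\,m_+(\max\{x,y\})\,m_-(\min\{x,y\})}{W(t)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
Let $t>0$ and $0<\beta<1.$ Then
\begin{align}
\int_{-d}^dG(t,x-z)\,dz&\leq\frac{Me^{-ct_*|x|}}{1+t}&&\text{for }x\in\bbR,\label{Ga}\\
\int_\bbR\frac{G(t,z-y)}{(1+|y|)^\beta}\,dy&\leq\frac{Mt_*^{\beta-1}}{1+t}&&\text{for }|z|\leq d.\label{Gb}
\end{align}
\end{lemma}
\begin{proof}
If $t\leq1$ and $|z|\leq d,$ then $G(t,x-z)\leq Me^{-ct|x|}$ by~\eqref{kappa}.
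This gives~\eqref{Ga}, and also~\eqref{Gb}, as
$\int e^{-ct|y|}|y|^{-\beta}dy=Mt^{\beta-1}.$ If $t\geq1,$ then
\[
e^{-\mu(t)|x-z|}\leq Me^{-c|x|}e^{-\mu(t)|x-z|/2}\quad\text{for }|z|\leq d,
\]
and both estimates follow from
$\int e^{-\mu(t)|y|/2}dy=4/\mu(t)\leq M(1+t)^{-\frac12}.$
\end{proof}

\section{Bi-infinite Wave-Guides and Operator Square Roots}\label{sec3}
For $0<\ep\leq1$ we use the spectral theorem to define
\[
B_a=(A_a+i\ep)^{\frac12},\qquad |B_a|=|A_a+i\ep|^{\frac12},
\]
suppressing $\ep$ from the notation. The domain of $B_a$ is the form domain of
$A_a,$ which is $H^1(\bbR)$ for both values of $a,$ and $B_a:H^1\to L^2$ is an
isomorphism. If $\Im b>0,$ then $e^{ib|x_1|}/(2ib)$ is the decaying fundamental
solution of $\pa_{x_1}^2+b^2.$ The resolvent of the bi-infinite wave-guide,
$(\Delta+q_a+k^2+i\ep)^{-1},$ is therefore convolution in $x_1$ with
\begin{equation}\label{fund}
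\cE^a_\ep(x_1)=\frac1{2i}B_a^{-1}e^{i|x_1|B_a}.
\end{equation}

We need two properties of $B_a.$ For real $\lambda$ the number
$b=\sqrt{\lambda+i\ep}$ lies in the first quadrant, so
$|b|\leq\sqrt2\Re(\bar\omega b)$ and $|b|^{-1}\leq\sqrt2\Re(\omega b^{-1}).$ It
follows that
\begin{align}
\||B_a|^{\frac12}f\|^2&\leq\sqrt2\,\Re\big(\bar\omega\langle B_af,f\rangle\big)
&&\text{for }f\in H^1,\label{coerc+}\\
\||B_a|^{-\frac12}f\|^2&\leq\sqrt2\,\Re\big(\omega\langle B_a^{-1}f,f\rangle\big)
&&\text{for }f\in L^2.\label{coerc-}
\end{align}
Next, the identity $\int_0^\infty t^{-\frac12}(t+w)^{-1}dt=\pi w^{-\frac12},$
with $w=\ep-i\lambda,$ gives the norm convergent integral
\begin{equation}\label{bal}
B_a^{-1}=\frac\omega\pi\int_0^\infty t^{-\frac12}R_a(t+\ep)\,dt.
\end{equation}

\begin{lemma}\label{lem3}
If $f\in L^1\cap L^2$ and $0<\ep\leq1,$ then
$\||B_a|^{-\frac12}f\|^2\leq M\big(\|f\|_{L^1}^2+\|f\|^2\big).$
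\end{lemma}
\begin{proof}
Insert~\eqref{bal} into~\eqref{coerc-}. For $t\leq1$ bound
$|\langle R_a(t+\ep)f,f\rangle|$ by $M\|f\|_{L^1}^2,$ using~\eqref{Rbound}, and
for $t\geq1$ bound it by $t^{-1}\|f\|^2.$
\end{proof}

\section{The Integral Equations for the Junction}\label{sec4}
\subsection{The Transmission Problem}\label{sec4.1}
The scattered field consists of a solution $u^l$ of~\eqref{model} in $x_1<0$ and
a solution $u^r$ in $x_1>0,$ with prescribed jumps $u^r-u^l=g$ and
$\pa_{x_1}u^r-\pa_{x_1}u^l=h$ along $\{x_1=0\}.$ With absorption, the
representation used in~\cite{EpI,EpMa} reads
\begin{equation}\label{rep}
u^a(x_1,\cdot)=\cE^a_\ep(x_1)\tau+\pa_{x_1}\cE^a_\ep(x_1)\sigma.
\end{equation}
Letting $x_1\to0^\pm,$ we find from~\eqref{fund} that the jump conditions are
$\sigma+D_\ep\tau=g$ and $C_\ep\sigma+\tau=h,$ where
\begin{equation}\label{CD}
\begin{split}
D_\ep&=(\cE^r_\ep-\cE^l_\ep)(0^+)=\frac1{2i}(B_r^{-1}-B_l^{-1}),\\
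C_\ep&=\pa_{x_1}^2(\cE^r_\ep-\cE^l_\ep)(0^+)=\frac i2(B_r-B_l).
\end{split}
\end{equation}
The integral operators $D$ and $C$ in~\eqref{system} are defined in the same way
from the outgoing fundamental solutions
$\cE^a=\lim_{\ep\to0^+}\cE^a_\ep.$\footnote{The free kernel
$\frac i4H_0^{(1)}$ used in~\cite{EpI} is that of $-(\Delta+k^2+i0)^{-1}.$
Changing the sign of the fundamental solutions replaces $(C,D)$ by $(-C,-D).$
The two systems are interchanged by $(\tau,h)\mapsto(-\tau,-h),$ so the theorem
does not depend on this convention.}

The difference of the two resolvents on the line is
\begin{equation}\label{K}
K(t)=R_r(t)-R_l(t)=R_r(t)(q_l-q_r)R_l(t),
\end{equation}
which has norm at most $Mt^{-2}.$

\begin{lemma}\label{lem4}
For $0<\ep\leq1$ we have
\begin{equation}\label{CDint}
D_\ep=\frac{\bar\omega}{2\pi}\int_0^\infty t^{-\frac12}K(t+\ep)\,dt,\qquad
C_\ep=\frac{\omega}{2\pi}\int_0^\infty t^{\frac12}K(t+\ep)\,dt.
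\end{equation}
\end{lemma}
\begin{proof}
The first formula is immediate from~\eqref{bal}. For $f\in H^2,$
applying~\eqref{bal} to $(A_a+i\ep)f$ gives
\[
B_af=\frac\omega\pi\int_0^\infty t^{-\frac12}\big(f-itR_a(t+\ep)f\big)\,dt.
\]
Subtracting the case $a=l$ from the case $a=r$ gives the second formula on $H^2.$
Its right hand side is bounded on $L^2,$ so it holds on $H^1$ by density.
\end{proof}

From now on we read~\eqref{CDint} in terms of kernels. This also makes sense for
$\ep=0,$ and it defines operators $C_0,D_0.$ Appendix~\ref{app} verifies that
$C_0=C$ and $D_0=D.$

\subsection{Estimates for the Integral Operators}\label{sec4.2}
\begin{definition}
For $\beta\in\bbR,$ $\cC_\beta$ is the Banach space of continuous functions on
$\bbR$ for which the norm $|f|_\beta=\sup_x(1+|x|)^\beta|f(x)|$ is finite.
\end{definition}

\begin{proposition}\label{prop1}
Let $0<\gamma<\frac12$ and $0\leq\ep\leq1.$
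\begin{enumerate}
\item The operators $C_\ep:\cC_\gamma\to\cC_{\gamma+\frac12}$ and
  $D_\ep:\cC_{\gamma+\frac12}\to\cC_\gamma$ have norm at most $M.$
\item Let $\ep_n\to\ep$ in $[0,1].$ If $f_n$ is bounded in $\cC_\gamma$ and tends
  pointwise to $f\in\cC_\gamma,$ then $C_{\ep_n}f_n\to C_\ep f$ pointwise. The
  same is true of $D_\ep,$ with $\cC_{\gamma+\frac12}$ in place of $\cC_\gamma.$
\item $|C_\ep D_\ep\tau|_{\frac32}\leq M|\tau|_{\gamma+\frac12},$ and the set
  $\{C_\ep D_\ep\tau:\,|\tau|_{\gamma+\frac12}\leq1,\ 0\leq\ep\leq1\}$ is
  precompact in $\cC_{\gamma+\frac12}.$
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that a bounded function $f$ satisfies, for some $\beta>0$ and $N,$
\begin{equation}\label{hyp}
|R_l(t+\ep)f(z)|\leq\frac{Nt_*^{\beta-1}}{1+t}\quad\text{for }|z|\leq d,\ t>0.
\end{equation}
By~\eqref{K}, \eqref{Rbound} and~\eqref{Ga},
\begin{equation}\label{Kf}
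|K(t+\ep)f(x)|\leq\frac{MNt_*^{\beta-1}e^{-ct_*|x|}}{(1+t)^2}.
\end{equation}
As $\int_0^1t^{p-1}e^{-ct|x|}dt\leq M(1+|x|)^{-p}$ for $p>0,$ we obtain
\begin{equation}\label{concl}
\int_0^\infty t^{\pm\frac12}|K(t+\ep)f(x)|\,dt\leq\frac{MN}{(1+|x|)^{\beta\pm\frac12}},
\quad\text{provided }\beta\pm\tfrac12>0.
\end{equation}

If $f\in\cC_\beta$ with $0<\beta<1,$ then~\eqref{Gb} gives~\eqref{hyp} with
$N=M|f|_\beta.$ The choices $\beta=\gamma$ and $\beta=\gamma+\frac12$ give the
bounds in part 1. They were obtained by replacing each resolvent kernel with its
majorant $MG,$ which does not depend on $\ep.$ The triple integrals that define
$C_\ep f$ and $D_\ep f$ thus converge absolutely, and part 2 follows by dominated
convergence. For continuity, observe that
\[
|C_\ep f(x)-C_\ep f(x')|\leq M|f|_\gamma\int_0^\infty
\frac{t^{\frac12}t_*^{\gamma-1}}{1+t}\,\delta(t;x,x')\,dt,
\]
where
\[
\delta(t;x,x')=\sup_{0\leq\ep\leq1}\int_{-d}^d|R_r(t+\ep;x,z)-R_r(t+\ep;x',z)|\,dz.
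\]
This is at most $M/(1+t)$ by~\eqref{Ga}, and tends to zero as $x'\to x$ by
Lemma~\ref{lem1}. Hence the functions $C_\ep f,$ with $|f|_\gamma\leq1$ and
$0\leq\ep\leq1,$ are equicontinuous. The same argument applies to $D_\ep.$

For part 3 let $|\tau|_{\gamma+\frac12}\leq1.$ We claim that $f=D_\ep\tau$
satisfies~\eqref{hyp} with $\beta=1$ and $N=M.$ For $t\geq1$ this follows from
part 1 and~\eqref{Gb}. For $t\leq1$ write
\[
f=\frac{\bar\omega}{2\pi}\int_0^\infty s^{-\frac12}v_s\,ds,\qquad v_s=K(s+\ep)\tau,
\]
and note that $\int_0^\infty s^{-\frac12}\sup|v_s|\,ds\leq M$ by~\eqref{Kf}. For
$\pm y\geq d,$ equations~\eqref{K} and~\eqref{Rout} show that
$v_s(y)=e^{i\ka(s+\ep)(|y|-d)}v_s(\pm d).$ Using~\eqref{Rout} again we get, for
$|z|\leq d,$
\[
\int_{\pm y\geq d}R_l(t+\ep;z,y)v_s(y)\,dy=
\frac{iR_l(t+\ep;z,\pm d)\,v_s(\pm d)}{\ka(t+\ep)+\ka(s+\ep)}.
\]
The denominator has real part at least $2k,$ and the kernel $R_l$ is bounded.
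Adding the integral over $[-d,d]$ gives $|R_l(t+\ep)v_s(z)|\leq M\sup|v_s|,$ and
integration in $s$ proves the claim. Now~\eqref{concl} gives
$|C_\ep D_\ep\tau|_{\frac32}\leq M.$ These functions are equicontinuous and
$\frac32>\gamma+\frac12,$ so precompactness follows from the Arzel\`a--Ascoli
theorem.
\end{proof}

For $\ep>0$ the integrals in~\eqref{CDint} also converge in the operator norm on
$L^2.$ By Fubini's theorem the two readings of~\eqref{CDint} agree on functions
to which both apply.

\subsection{Uniqueness and Existence for the Integral Equations}\label{sec4.3}
The following estimate is the main step. In it we write
$\|f\|_\pm=\||B_l|^{\pm\frac12}f\|.$ These norms depend on $\ep,$ and
$|\langle f_1,f_2\rangle|\leq\|f_1\|_+\|f_2\|_-.$

\begin{proposition}\label{prop2}
If $0<\ep\leq1$ and $\tau\in L^2,$ then
$\|\tau\|_-\leq8\,\|(\Id-C_\ep D_\ep)\tau\|_-.$
\end{proposition}
\begin{proof}
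Since $B_l$ and $B_r$ have the same domain, we can multiply out~\eqref{CD} to
get, on $L^2,$
\[
\Id-C_\ep D_\ep=\tfrac14\big(2\Id+B_lB_r^{-1}+B_rB_l^{-1}\big)
=\tfrac14(B_l+B_r)(B_l^{-1}+B_r^{-1}).
\]
Let $\phi=(B_l^{-1}+B_r^{-1})\tau\in H^1$ and $\rho=(\Id-C_\ep D_\ep)\tau,$ so
that $(B_l+B_r)\phi=4\rho.$ Add the cases $a=l,r$ of~\eqref{coerc-} for $f=\tau,$
and discard the $r$-term on the left. Do the same with~\eqref{coerc+} for
$f=\phi.$ This gives
\begin{align*}
\|\tau\|_-^2&\leq\sqrt2\,|\langle\phi,\tau\rangle|\leq\sqrt2\,\|\phi\|_+\|\tau\|_-,\\
\|\phi\|_+^2&\leq4\sqrt2\,|\langle\rho,\phi\rangle|\leq4\sqrt2\,\|\rho\|_-\|\phi\|_+.
\end{align*}
Hence $\|\tau\|_-\leq\sqrt2\,\|\phi\|_+\leq8\,\|\rho\|_-.$
\end{proof}

\begin{theorem}\label{thm}
Let $k>0,$ let $q_l,q_r\in L^\infty(\bbR)$ be real valued with compact support,
and let $0<\gamma<\frac12.$ For every
$(g,h)\in\cC_\gamma\oplus\cC_{\gamma+\frac12}$ there is exactly one pair
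$(\sigma,\tau)\in\cC_\gamma\oplus\cC_{\gamma+\frac12}$ that
solves~\eqref{system}.
\end{theorem}
\begin{remark}
This contains Theorem 3 of~\cite{EpMa}, and covers the piecewise constant
potentials of~\cite{EpI,EpII}. No threshold hypothesis is needed because the
transverse wave numbers $\ka(t)$ in~\eqref{CDint} stay away from zero. The two
factors in~\eqref{factor} play the roles of the two applications of Vasy's
theorem in~\cite{EpMa}.
\end{remark}
\begin{proof}
The system is equivalent to
\begin{equation}\label{schur}
\sigma=g-D\tau,\qquad(\Id-CD)\tau=h-Cg.
\end{equation}
By Proposition~\ref{prop1}, $CD$ is compact on $\cC_{\gamma+\frac12}.$ By the
Fredholm alternative it is enough to show that $\tau=0$ whenever
$\tau\in\cC_{\gamma+\frac12}$ and $\tau=CD\tau.$

Such a $\tau$ belongs to $L^2,$ since $\gamma>0.$ For $0<\ep\leq1$ set
\[
\rho_\ep=(\Id-C_\ep D_\ep)\tau=CD\tau-C_\ep D_\ep\tau.
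\]
By Proposition~\ref{prop1} the functions $\rho_\ep$ are bounded by a fixed
multiple of $(1+|x|)^{-\frac32},$ and tend pointwise to zero as $\ep\to0^+.$ They
therefore tend to zero in $L^1$ and in $L^2.$ Proposition~\ref{prop2} and
Lemma~\ref{lem3} now give
\[
\big\||A_l+i|^{-\frac14}\tau\big\|^2\leq\|\tau\|_-^2\leq64\,\|\rho_\ep\|_-^2
\leq M\big(\|\rho_\ep\|_{L^1}^2+\|\rho_\ep\|^2\big)\longrightarrow0.
\]
The left hand side does not depend on $\ep,$ so it vanishes, and $\tau=0.$
\end{proof}

\subsection{The Limit of Vanishing Absorption}\label{sec4.4}
The same estimates show that the solution in Theorem~\ref{thm} is the one
selected by limiting absorption.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm}, for $0\leq\ep\leq1$ the equations
$\sigma+D_\ep\tau=g,$ $C_\ep\sigma+\tau=h$ have a unique solution
$(\sigma_\ep,\tau_\ep)\in\cC_\gamma\oplus\cC_{\gamma+\frac12}.$ It satisfies
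\[
|\sigma_\ep|_\gamma+|\tau_\ep|_{\gamma+\frac12}\leq M\big(|g|_\gamma+|h|_{\gamma+\frac12}\big),
\]
and tends pointwise to $(\sigma_0,\tau_0)$ as $\ep\to0^+.$
\end{corollary}
\begin{proof}
For $\ep>0$ the operator $\Id-C_\ep D_\ep$ is injective by
Proposition~\ref{prop2}, so it is invertible on $\cC_{\gamma+\frac12}$ for every
$\ep\in[0,1].$ If the inverses were not uniformly bounded, there would be
$\ep_n\to\ep$ and unit vectors $f_n$ with $(\Id-C_{\ep_n}D_{\ep_n})f_n\to0.$ By
parts 3 and 2 of Proposition~\ref{prop1}, a subsequence of $f_n$ would converge
in norm to a unit null vector of $\Id-C_\ep D_\ep.$ This is impossible, and the
estimate follows as in~\eqref{schur}.

Now $\tau_\ep=h-C_\ep g+C_\ep D_\ep\tau_\ep.$ By the same two statements, every
sequence $\ep_n\to0$ has a subsequence along which $\tau_{\ep_n}$ converges
pointwise to a solution in $\cC_{\gamma+\frac12}$ of $(\Id-CD)\tau=h-Cg.$ This
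solution is $\tau_0.$ Hence $\tau_\ep\to\tau_0$ and
$\sigma_\ep=g-D_\ep\tau_\ep\to\sigma_0$ pointwise.
\end{proof}

\section{Conclusion}
The unique solvability of~\eqref{system} rests on two facts: the operator
$\Id-C_\ep D_\ep$ is a product of coercive factors, and $C_\ep D_\ep$ improves
decay, uniformly in $\ep.$ The argument uses the geometry of the model in an
essential way, since both channels must be perpendicular to a single interface.
It does not replace the radiation conditions of~\cite{EpMa,EMQV} for general
networks, or the description of the far field in~\cite{EpII}.

Proposition~\ref{prop2} itself uses only that $A_l$ and $A_r$ are self adjoint
and that their square roots have a common domain. It would be interesting to find
the analogues of Lemma~\ref{lem3} and Proposition~\ref{prop1} for a planar
interface in $\bbR^3.$

\appendix
\section{Appendix: The Operators without Absorption}\label{app}
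In~\cite{EpI,EpMa} the limit $\ep\to0^+$ is taken in the fundamental solutions
first. The operators are then defined by
\[
D=(\cE^r-\cE^l)(0^+),\qquad C=\pa_{x_1}^2(\cE^r-\cE^l)(0^+),
\]
and are integral operators with locally integrable kernels. We check that the
order of the limits does not matter.

Let $f\in\cC^\infty_c(\bbR),$ and let $\nu_a$ be its spectral measure for $A_a.$
By~\eqref{fund}, for $x_1>0$ and $j=0,1,2,$
\[
\pa_{x_1}^j\langle\cE^a_\ep(x_1)f,f\rangle=
\frac12\int(ib)^{j-1}e^{ix_1b}\,d\nu_a(\lambda),\qquad b=\sqrt{\lambda+i\ep}.
\]
For $\ep\leq1$ the integrands are bounded by
$|\lambda|^{-\frac12}+1+|\lambda|^{\frac12}.$ This function is
$\nu_a$-integrable: the first term by Lemma~\ref{lem3} and monotone convergence,
and the last because $f\in H^2.$ By dominated convergence the integrals extend
continuously to $(x_1,\ep)\in[0,\infty)\times[0,1].$ The limit $\ep\to0^+$ thus
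commutes with the derivatives and with the limit $x_1\to0^+.$ Together with
Proposition~\ref{prop1}, this gives
\[
\langle Cf,f\rangle=\lim_{\ep\to0^+}\langle C_\ep f,f\rangle=\langle C_0f,f\rangle,
\]
and likewise $\langle Df,f\rangle=\langle D_0f,f\rangle.$ The kernels of $C_0$
and $D_0$ are locally integrable by the proof of Proposition~\ref{prop1}. By
polarization they agree almost everywhere with those of $C$ and $D,$ so $C=C_0$
and $D=D_0.$

\end{document}
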